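# Reduced bases that attain the Kolmogorov width in Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The greedy algorithm of the reduced basis method reproduces the algebraic decay of the Kolmogorov widths $d_n$ in Hilbert spaces, but loses a factor $n^{|1/2-1/p|}$ in $L_p$. We remove this loss for $2\le p<\infty$, using only the same weak greedy selection step. For every compact set, and up to an arbitrarily small additive tolerance, we construct a space of dimension $2n$ with error $O(d_n)$. With exact selection we also construct a space of dimension $O(n/\delta^2)$ with error $(1+\delta)d_n$. In subspaces of $\ell_p^N$ the algorithm runs in polynomial time. For fixed tolerance it uses $O(n^{p/2})$ snapshots, and this number is optimal. We also treat the maximum norm, all uniformly convex spaces, and entrywise low-rank approximation of matrices.

## 1. Introduction

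Let $F$ be a nonempty compact subset of the unit ball of a real Banach space $X$. Put
$$E(V)=\max_{f\in F}\operatorname{dist}(f,V),\qquad d_n=\inf_{\dim V\le n}E(V).$$
The basic problem of the reduced basis method is to find a space of dimension about $n$ with error about $d_n$, after computing only a few elements of $F$, called *snapshots*. The weak greedy algorithm repeatedly adjoins a snapshot that is nearly farthest from the current space.

### Previous results

**Hilbert spaces.** Binev et al. [4] proved that the greedy spaces inherit every algebraic rate of $d_n$. DeVore, Petrova and Wojtaszczyk [6] proved the direct comparison $E(V_{2n})\le C\sqrt{d_n}$. Neumayer and T. Ullrich [12] showed that $k\ge n$ snapshots of maximal volume give error at most $\frac{k+1}{k+1-n}d_n$.

**Banach spaces.** By [6], the bound $d_n=O(n^{-\alpha})$ gives greedy error $O(n^{-\alpha+1/2+\beta})$ for every $\beta>0$, and the loss $\sqrt n$ does occur. Wojtaszczyk [17] showed that the loss in $L_p$ is $n^{|1/2-1/p|}$, up to logarithms. Further estimates are in [10, 13].

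A better choice of snapshots cannot repair this. For $F=\{e_1,\dots,e_{2n+1}\}\subset\ell_p$ with $2<p<\infty$, any $2n$ snapshots leave error $1$, whereas $d_n=O(n^{1/p-1/2})$.

**Matrices.** The same barrier appears when a matrix with $N'$ columns is approximated in the entrywise $\ell_p$ norm, with the best rank-$n$ error as benchmark. Woodruff and Yasuda [18] obtain in polynomial time:

- the factor $O(n^{1/2-1/p})$ with rank $O(n\log N')$, for $2<p\le\infty$;
- the factor $1+\delta$ with rank $\widetilde O(n^{p/2-2/p+1}\delta^{-1-2/p}\log N')$, for $2<p<\infty$.

For $1\le p<2$, the polynomial-time bound recorded in [18] has the factor $\widetilde O(n^{1/p-1/2})$. The approximation schemes of [1] treat $n$ as a constant. Skeleton bounds in the maximum norm carry factors of order at least $n$ [16].

### The model

Fix $0<\gamma\le1$, and let $B^*$ be the unit ball of $X^*$. Our algorithms learn about $F$ only through the following **oracle**. Given a finite-dimensional space $V\subset X$, it returns $f\in F$ and $\lambda\in B^*\cap V^\perp$ with
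$$\lambda(f)\ge\gamma E(V).$$
This is one weak greedy step, together with the Hahn–Banach functional that certifies the distance. Each call counts as one snapshot. The answers may be adversarial. The oracle is *exact* if $\gamma=1$.

Throughout, $1/p+1/q=1$. A subspace $X\subset\ell_p^N$ is given by a basis, and $\lambda$ is then given as a vector in the unit ball of $\ell_q^N$. This covers, for example, finite element spaces with a $W^{k,p}$ norm evaluated by quadrature. The vector $\lambda$ is the dual solution of an $\ell_p$ regression problem, and solving that convex problem approximately only changes $\gamma$. In particular, for an explicitly given finite $F$, the oracle runs in polynomial time with $\gamma$ as close to $1$ as desired.

We count operations on real numbers, including powers and random sampling. The letters $C,c$ denote absolute positive constants unless a dependence is shown.

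### New results

The algorithms in Theorems 1 and 2 are randomized. Their error and dimension bounds always hold; only the cost is random.

**Theorem 1.** *Let $2\le p\le\infty$ and $X\subset\ell_p^N$. Put $\tau^2=p$ if $p<\infty$ and $\tau^2=2\log(2N)$ if $p=\infty$, and put $L=\log(2\tau/\gamma)$. Given $1\le n\le N$ and $\delta,\varepsilon\in(0,1]$, an algorithm constructs spaces $V,V^+\subset X$ with*
$$\dim V\le 2n,\qquad E(V)\le C\gamma^{-3}\tau^2\sqrt L\,d_n+\varepsilon,\tag{a}$$
$$\dim V^+\le C\gamma^{-2}\tau^2(L+\delta^{-2})\,n,\qquad E(V^+)\le(1+\delta)\gamma^{-1}d_n+\varepsilon.\tag{b}$$
*For each fixed $p$, the expected number of operations and oracle calls is polynomial in $N$, $1/\gamma$, $1/\delta$ and $\log(2/\varepsilon)$. For $p<\infty$, the expected number of snapshots is at most*
$$C(p,\gamma,\delta)\big(n^{p/2}\log(2/\varepsilon)+n\log^2(2/\varepsilon)\big),$$
*independently of $N$.*

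*For $p<\infty$ one can also construct nested spaces $V_k$ with $\dim V_k\le k$, using $O_p(k^{p/2})$ expected snapshots for $V_k$, such that for every $\alpha>0$*
$$\sup_{k\ge0}(k+1)^\alpha E(V_k)\le C(p,\gamma,\alpha)\sup_{n\ge0}(n+1)^\alpha d_n.\tag{c}$$

Parts (a) and (b) require no decay or regularity of the widths.

Below, $\sigma_i$ are independent random signs. Recall that $X$ has *type 2* with constant $\tau$ if $\mathbb E\|\sum\sigma_ix_i\|^2\le\tau^2\sum\|x_i\|^2$ for all finite families. The same inequality then holds with Gaussian coefficients.

**Theorem 2.** *Let $X$ be any uniformly convex Banach space, let $n\ge1$, and let $\delta,\varepsilon\in(0,1]$. Put $\Lambda=(2n/(\gamma\delta))^{C(X)}$.*

1. *An algorithm constructs $V^+$ with $\dim V^+\le\Lambda$ and $E(V^+)\le(1+\delta)\gamma^{-1}d_n+\varepsilon$, using at most $\Lambda\log^2(2/\varepsilon)$ expected snapshots.*
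2. *If $X$ also has type 2, one can take $\dim V^+\le C(X,\gamma)n/\delta^2$. Moreover, (a) and (c) hold with constants $C(X,\gamma)$ and $C(X,\gamma,\alpha)$, using polynomially many snapshots.*
3. *For $X=\ell_p^N$ with $1<p<2$, assertion 1 holds with $C(X)=C(p)$ and in expected polynomial time.*

Assertion 2 applies to $L_p$ and $W^{k,p}$ for $2\le p<\infty$, and to all their closed subspaces and quotients.

**Theorem 3.** *Let $2\le p\le\infty$, $K\ge1$, $n,m\ge1$, and $X=\ell_p^N$ with $N>9^m$. Suppose that, for every finite $F$ and every exact oracle, an algorithm almost surely returns a space with $\dim V\le m$ and $E(V)\le Kd_n+1/6$. Then on some input its number $T$ of snapshots satisfies, almost surely,*
$$T+1\ge\Big(\frac{cn}{pK^2}\Big)^{p/2}\quad(p<\infty),\qquad T+1\ge\tfrac12e^{cn/K^2}\quad(p=\infty).$$

Thus the exponent $p/2$ in Theorem 1 is optimal, even with unlimited computation. Some geometric hypothesis is also necessary in Theorem 2: an algorithm that uses $n^{O(1)}$ snapshots uniformly over all Banach spaces must lose a factor of order $\sqrt{n/\log n}$.

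**Theorem 4.** *Fix $1<p\le\infty$. For $\mathbf A\in\mathbb R^{N\times N'}$ and $1\le n\le N$, let $\mathrm{opt}_n$ be the least entrywise $\ell_p$ error of an approximation of rank at most $n$. In expected time polynomial in $N$, $N'$, $1/\delta$ and $\log(2/\varepsilon)$, one can find with probability at least $2/3$ a matrix $\mathbf B$ with*
$$\|\mathbf A-\mathbf B\|_p\le(1+\delta)\,\mathrm{opt}_n+\varepsilon\|\mathbf A\|_p.$$
*Its rank is at most $C\tau^2(\log(2\tau)+\delta^{-2})n$ if $p\ge2$, with $\tau$ as in Theorem 1, and at most $(2n/\delta)^{C(p)}$ if $p<2$. For $p\ge2$ one can instead have rank at most $2n$, with $C\tau^2\sqrt{\log(2\tau)}$ in place of $1+\delta$.*

### The idea

In a Hilbert space, the functionals produced by the greedy algorithm are orthogonal, so they satisfy Bessel's inequality. In a Banach space they need not. We choose the trial spaces so that the oracle is *forced* to return functionals satisfying a Bessel inequality. The trial spaces are built from the functionals rather than from the snapshots.

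This gives an enrichment step that halves the excess error at a cost of $O(n)$ dimensions. A pruning step then brings the dimension back to $2n$. The alternation follows the refinement and coarsening principle of [5].

## 2. Enrichment

**Definition.** Let $0<a\le1$. An *$a$-strategy* of size $m$ and length $T$ runs for $T$ rounds. In round $t$ it specifies, from the preceding rounds:

- a test for elements of $B^*$;
- a random space $U\subset X$ with $\dim U\le m$ such that, with probability at least $1/2$, every element of $B^*\cap U^\perp$ passes the test.

It is then handed an arbitrary $\lambda_t\in B^*$ that passes the test. Whatever these choices are, it must hold at the end that
$$\frac1T\sum_{t=1}^T\lambda_t(x)^2\le a\|x\|^2\qquad(x\in X).\tag{1}$$

A strategy does not depend on $F$. The zero functional passes every test.

We use John's theorem in the following form. A finite-dimensional normed space $Z$ has a Euclidean norm $|\cdot|\le\|\cdot\|$, vectors $u_j$ with $|u_j|=\|u_j\|=1$, and weights $c_j>0$ such that
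$$\sum_jc_j\,u_j\otimes u_j=\mathrm{Id},\qquad\sum_jc_j=\dim Z.\tag{2}$$

**Lemma 5.** *Let $V,Y\subset X$ be finite-dimensional with $\dim Y\le n$, and put $Z=(Y+V)/V\subset X/V$. For $\lambda\in B^*\cap V^\perp$, let $\|\lambda\|_Z$ be the norm of the induced functional on $Z$. Then*
$$\lambda(f)\le\operatorname{dist}(f,Y)+2\operatorname{dist}(f,V)\,\|\lambda\|_Z\qquad(f\in X).\tag{3}$$
*If $\lambda_1,\dots,\lambda_T\in B^*\cap V^\perp$ satisfy (1), then*
$$\frac1T\sum_t\|\lambda_t\|_Z\le\sqrt{an}.\tag{4}$$

*Proof.* Let $z\in Z$ be a best approximation to the coset $f+V$. Its error is at most $\operatorname{dist}(f,Y)$ and at most $\operatorname{dist}(f,V)$. Hence $\|z\|\le2\operatorname{dist}(f,V)$, and (3) follows.

Since the $\lambda_t$ vanish on $V$, inequality (1) passes to $X/V$. By (2), $\|\lambda_t\|_Z^2\le\sum_jc_j\lambda_t(u_j)^2$. The average of this expression over $t$ is at most $an$. Cauchy–Schwarz gives (4). ∎

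Related decompositions underlie the additive-error bounds in [3, 18]. Working in the quotient is what makes (4) independent of $\dim V$.

**Proposition 6 (enrichment).** *Given an $a$-strategy and a space $V$, at most $2T$ expected oracle calls produce $V'\supset V$ with $\dim V'\le\dim V+m$ and*
$$\gamma E(V')\le d_n+2\sqrt{an}\,E(V)\qquad\text{for all }n\ge0.\tag{5}$$

*Proof.* In round $t$, draw $U$ and call the oracle on $V+U$. Repeat until the returned functional passes the test, which takes at most two calls on average. Denote the accepted space and answer by $V_t$ and $(f_t,\lambda_t)$, and hand $\lambda_t$ to the strategy.

Let $V'$ be the space $V_t$ for which $\lambda_t(f_t)$ is least. For every $Y$ with $\dim Y\le n$, Lemma 5 gives
$$\gamma E(V')\le\frac1T\sum_t\lambda_t(f_t)\le E(Y)+2\sqrt{an}\,E(V).$$
Take the infimum over $Y$. ∎

The random spaces will come from the next lemma. Its Gaussian case is a form of the low $M^*$ estimate [14]. We include the standard symmetrization proof.

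**Lemma 7.** *Let $G$ be an integrable random vector in a finite-dimensional subspace of $X$. Let $U$ be spanned by independent copies $G_1,\dots,G_m$. With probability at least $1/2$, all $\lambda\in B^*\cap U^\perp$ satisfy*
$$\mathbb E|\lambda(G)|\le\frac4m\,\mathbb E\Big\|\sum_j\sigma_jG_j\Big\|.\tag{6}$$
*If $G$ is centered Gaussian, (6) implies*
$$\mathbb E\lambda(G)^2\le26(\mathbb E\|G\|)^2/m.\tag{7}$$

*Proof.* Symmetrization and the contraction principle [7, Theorem 4.12 and its proof] give
$$\mathbb E\sup_{\lambda\in B^*}\Big(\mathbb E|\lambda(G)|-\frac1m\sum_j|\lambda(G_j)|\Big)\le\frac2m\mathbb E\sup_{\lambda\in B^*}\sum_j\sigma_j|\lambda(G_j)|\le\frac2m\mathbb E\Big\|\sum_j\sigma_jG_j\Big\|.$$
The supremum on the left is nonnegative, so Markov's inequality gives (6). In the Gaussian case, $\sum\sigma_jG_j$ has the law of $\sqrt m\,G$, and $\mathbb E\lambda(G)^2=\frac\pi2(\mathbb E|\lambda(G)|)^2$. Finally, $8\pi<26$. ∎

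## 3. Forcing Bessel's inequality for $p\ge2$

**Proposition 8.** *In the setting of Theorem 1 there is an $a$-strategy with*
$$m\le C\tau^2/a,\qquad T\le\big\lceil\min\{(256/a)^{p/2},\,128N/a\}\big\rceil.$$
*For fixed $p$, its cost is polynomial in $N$ and $1/a$.*

*Proof.* For $p=2$, let $U$ be spanned by the Riesz representers in $X$ of the previous functionals, and test whether $\lambda\in U^\perp$. Bessel's inequality gives (1) with $T=\lceil1/a\rceil$.

Now let $p>2$. The construction combines a change of density, as in Lewis [9], with a barrier in the spirit of [2]. Let $s=p/(p-2)$ be the exponent conjugate to $p/2$, with $s=1$ if $p=\infty$. We use two elementary bounds, valid for $w\ge0$ and centered Gaussian vectors $G=(G(i))_{i\le N}$:
$$\sum_iw_ix_i^2\le\|w\|_s\|x\|_p^2,\qquad(\mathbb E\|G\|_p)^2\le\tau^2\big\|(\mathbb E\,G(i)^2)_i\big\|_{p/2}.\tag{8}$$

**State and potential.** Put
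$$\kappa=2/a,\qquad R=\min\{2(128\kappa)^{p/2-1},\,N^{1/s}\},\qquad T=\lceil64\kappa R\rceil,$$
with $R=N$ if $p=\infty$. This $T$ satisfies the stated bound.

We maintain weights that start at $w_i=64RN^{-1/s}$ and never decrease. Thus $\|w\|_s\ge64R$ throughout. On $X$ consider the quadratic forms
$$H(x)=\sum_iw_ix_i^2,\qquad A(x)=H(x)-\sum_j\lambda_j(x)^2,$$
where the last sum runs over the functionals processed so far. The form $A$ will stay positive definite.

For $y\in\mathbb R^N$, define the dual form
$$A^*(y)=\sup\{\langle y,x\rangle^2:x\in X,\ A(x)\le1\},$$
and define $H^*$ likewise. The quadratic form $S=A^*-H^*$ is nonnegative and depends only on $y|_X$. It is therefore the covariance of a centered Gaussian vector $G$ in $X$. Write $S_i=S(e_i)$.

Taking determinants in a fixed basis of $X$, define
$$\Phi=\kappa\|w\|_s+\log\frac{\det H}{\det A}\ \ge\ \kappa\|w\|_s.$$
Then
$$\frac{\partial\Phi}{\partial w_i}=g_i-S_i,\qquad\text{where }g_i=\kappa\big(w_i/\|w\|_s\big)^{s-1}\text{ and }\|g\|_{p/2}=\kappa.\tag{9}$$

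Each round has three steps.

**Step 1: balance the weights.** Define $\theta>0$ by $(1+\theta)^{s+1}=2$. While some $i$ has $S_i>2g_i$, increase $w_i$ by
$$\theta\min\{w_i,\,1/A^*(e_i)\}.$$
By the Sherman–Morrison formula, increasing $w_i$ by $h$ divides $S_i$ by
$$(1+hA^*(e_i))(1+hH^*(e_i)).$$
During our increment, $S_i$ therefore falls by a factor at most $(1+\theta)^2$, while $g_i$ grows by a factor at most $(1+\theta)^{s-1}$. The derivative in (9) stays negative, so $\Phi$ decreases. We show below that this loop terminates.

**Step 2: specify the test.** The test is $S(\lambda)\le1/64$. After Step 1, (8) and (9) give $(\mathbb E\|G\|)^2\le2\kappa\tau^2$. By (7), we may take $U$ to be the span of $m=\lceil3328\kappa\tau^2\rceil$ independent copies of $G$.

**Step 3: process the new functional.** Let it be represented by $y$, with $\|y\|_q\le1$ and $S(y)\le1/64$. Put $z_i=|y_i|^{2-q}$. Whenever $y_i\ne0$,
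$$z_i^s=y_i^2/z_i=|y_i|z_i^{(s-1)/2}=|y_i|^q.\tag{10}$$
Let $I=\{i:w_i<64z_i\}$. Increase $w_i$ by $64z_i$ for each $i\in I$, and denote the resulting form $A$ by $A_+$. Then subtract $\langle y,\cdot\rangle^2$ from $A_+$.

We claim that the result is positive definite and that $\Phi$ increases by less than $1$. In the estimates below, $A$, $H$ and $S$ have their values from before Step 3.

If $I\neq\emptyset$, some weight is below $64$, so $R<N^{1/s}$. Hence $p<\infty$ and $R=2(128\kappa)^{1/(s-1)}$. For $i\in I$ we have $w_i\le128z_i$ before and during the increase. Consequently, before and during the increase,
$$g_i\le\kappa(2z_i/R)^{s-1}=z_i^{s-1}/128\qquad(i\in I).\tag{11}$$
By (9)–(11), raising the weights increases $\Phi$ by at most $\frac12\sum_{i\in I}z_i^s\le\frac12$.

Write $y=y'+y''$, where $y'$ is supported on $I$ and $y''$ on its complement. From $S_i\le2g_i$, (10) and (11),
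$$\sqrt{S(y')}\le\sum_{i\in I}|y_i|\sqrt{S_i}\le\frac18\sum_{i\in I}|y_i|^q\le\frac18.$$
We also have $A_+(x)\ge64\sum_{i\in I}z_ix_i^2$, and $w_i\ge64z_i$ for $i\notin I$. Cauchy–Schwarz and (10) therefore give
$$A_+^*(y')\le1/64,\qquad H^*(y'')\le1/64.$$
Since $A_+^*\le A^*=H^*+S$, it follows that
$$\sqrt{A_+^*(y)}\le\sqrt{A_+^*(y')}+\sqrt{H^*(y'')}+\sqrt{S(y)}+\sqrt{S(y')}\le\frac12.$$
Subtracting $\langle y,\cdot\rangle^2$ thus preserves positive definiteness and multiplies the determinant by $1-A_+^*(y)\ge3/4$. The total increase of $\Phi$ is at most $\frac12+\log\frac43<1$, as claimed.

**The Bessel inequality.** Initially $\Phi=64\kappa R\le T$, so $\Phi\le2T$ throughout. Hence $\|w\|_s\le2T/\kappa=aT$. At the end, positivity of $A$ and (8) give
$$\sum_t\lambda_t(x)^2\le H(x)\le aT\|x\|^2,$$
which is (1).

**Termination and cost.** We always have $w_i\le2T/\kappa\le256R$, so no weight grows by a factor larger than $4N$. Since $A\le H$, the quantity $\det A\cdot\prod_iw_i$ never exceeds $(4N)^{2N}$ times its initial value.

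Every increment in Step 1 multiplies this quantity by at least $1+\theta$. Every execution of Step 3 multiplies it by at least $3/4$. There are thus $O(s(N\log(4N)+T))$ increments in total. Each increment, and each of Steps 2 and 3, requires only polynomially many operations of linear algebra. ∎

## 4. Strategies in uniformly convex spaces

**Proposition 9.** *Every uniformly convex $X$ has $a$-strategies with $m,T\le(2/a)^{C(X)}$. If $X$ has type 2, one can take $m\le C(X)/a$. For $X=\ell_p^N$ with $1<p<2$, there are strategies of polynomial cost with $m,T\le(2/a)^{C(p)}$.*

*Proof.* By Pisier's renorming theorem [15], $X$ has some type $p_0>1$, and $X^*$ has an equivalent norm $[\cdot]$ with modulus of smoothness of power type $r\in(1,2]$. Normalize it so that $[\xi]\le\|\xi\|\le b[\xi]$. By [19], there is a constant $K$ such that
$$[\xi+\lambda]^r\le[\xi]^r+r\lambda(J\xi)+K[\lambda]^r.$$
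Here the duality map $J\xi\in X^{**}=X$ satisfies $|\lambda(J\xi)|\le[\lambda][\xi]^{r-1}$.

Put
$$T=\big\lceil(6b^2(1+K)/a)^{r/(r-1)}\big\rceil,\qquad\Psi(\xi)=(T+[\xi]^r)^{1/r},\qquad u(\xi)=\Psi(\xi)^{1-r}J\xi.$$
Then $\|u(\xi)\|\le1$. By concavity of $t^{1/r}$, for $\lambda\in B^*$,
$$\Psi(\xi\pm\lambda)\le\Psi(\xi)\pm\lambda(u(\xi))+KT^{1/r-1}.\tag{12}$$

We use exponential weights on auxiliary signs. Regard the functionals as fixed, and set
$$\xi_t=\sum_{j\le t}\sigma_j\lambda_j,\qquad\mathcal Z_t=\mathbb E_\sigma e^{\Psi(\xi_t)}.$$
In round $t$, let $u$ be the random vector $u(\xi_{t-1})$, where the signs are given the density $e^{\Psi(\xi_{t-1})}/\mathcal Z_{t-1}$. The test is
$$\mathbb E\lambda(u)^2\le a/(6b^2).$$

For $|h|\le1$ we have $e^{h^2/3}\le\cosh h\le1+h^2$. The upper bound, (12) and the test give
$$\log\mathcal Z_t\le\log\mathcal Z_{t-1}+KT^{1/r-1}+a/(6b^2).$$
For $\|x\|\le1$ we have $\Psi(\xi)\ge\xi(x)/b$, and so $\mathcal Z_T\ge\prod_t\cosh(\lambda_t(x)/b)$. Therefore
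$$\frac1{3b^2}\sum_t\lambda_t(x)^2\le\log\mathcal Z_T\le(1+K)T^{1/r}+\frac{aT}{6b^2}\le\frac{aT}{3b^2}.$$
This is (1).

For $U$, take the span of $m$ independent copies of $u$. By (6) and type $p_0$, with probability at least $1/2$ all $\lambda\in B^*\cap U^\perp$ satisfy
$$\mathbb E\lambda(u)^2\le\mathbb E|\lambda(u)|\le C(X)m^{1/p_0-1}.$$
So a polynomial $m$ suffices.

Suppose that $X$ has type 2 with constant $\tau$. Let $u$ take the values $u_i$ with probabilities $\pi_i$. Use instead copies of $G=\sum_i\sqrt{\pi_i}\,\zeta_iu_i$, with independent standard Gaussians $\zeta_i$. Then $\mathbb E\lambda(G)^2=\mathbb E\lambda(u)^2$ and $\mathbb E\|G\|\le\tau$. By (7), $m=\lceil156b^2\tau^2/a\rceil$ suffices.

**An explicit strategy for $\ell_p^N$, $1<p<2$.** All matrix norms here are entrywise. Put $Q_t=\sum_{j\le t}\lambda_j\lambda_j^{\mathsf T}$ and $T=\lceil2(q-1)/a^2\rceil$. In round $t$, choose $\Theta$ with $\|\Theta\|_p=1$ and $\langle\Theta,Q_{t-1}\rangle=\|Q_{t-1}\|_q$. The test is $\lambda^{\mathsf T}\Theta\lambda\le a/4$.

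The 2-smoothness inequality for $\ell_q$ [19] gives
$$\|Q_t\|_q^2\le\|Q_{t-1}\|_q^2+2\|Q_{t-1}\|_q\,\lambda_t^{\mathsf T}\Theta\lambda_t+(q-1).$$
Hence $\mu=\max_t\|Q_t\|_q$ satisfies $\mu^2\le\frac12aT\mu+\frac12a^2T^2$, so $\mu\le aT$. Hölder's inequality for $\langle Q_T,xx^{\mathsf T}\rangle$ yields (1).

Let $u$ be the normalized column $\Theta_i/\|\Theta_i\|_p$, chosen with probability $\|\Theta_i\|_p^p$. For $\lambda\in B^*$, Hölder's inequality gives
$$\lambda^{\mathsf T}\Theta\lambda\le(\mathbb E|\lambda(u)|^p)^{1/p}\le(\mathbb E|\lambda(u)|)^{1/p}.$$
The right side of (6) for $m$ copies of $u$ is at most $4m^{-1/q}$. Again a polynomial $m$ suffices. ∎

## 5. Pruning

**Lemma 10.** *Let $V\subset X$ have dimension $M\ge1$. There are a Euclidean norm $|\cdot|$ on $V$ and a projection $P:X\to V$ such that $|Px|\le\|x\|$ and the standard Gaussian vector $G$ of $(V,|\cdot|)$ satisfies $\mathbb E\|G\|\le\rho\sqrt M$. One can take:*

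1. *$\rho=\sqrt2\,\tau$ in the setting of Theorem 1, in polynomial time;*
2. *$\rho=\tau^2$ if $X$ has type 2 with constant $\tau$;*
3. *$\rho=3M$ in general, in polynomial time if $X=\ell_p^N$.*

*Proof.* (1) The case $p=2$ is immediate. For $p>2$ we compute approximate Lewis weights [9]. Start with $w_i=N^{-1/s}$. Let $|x|^2=\sum w_ix_i^2$, and let $P$ be the corresponding orthogonal projection. As long as $\|w\|_s\le1$, (8) gives $|Px|\le\|x\|$.

Put $S_i=\mathbb E\,G(i)^2$. If $\|(S_i)\|_{p/2}\le2M$, we are done by (8). Otherwise choose $v\ge0$ with $\|v\|_s=1$ and $\sum v_iS_i>2M$, and replace $w$ by
$$\frac{w+v/(2M)}{1+1/(2M)}.$$
This preserves $\|w\|_s\le1$. Since $\det(\mathrm{Id}+B)\ge1+\operatorname{tr}B$ for $B\succeq0$, it multiplies the determinant of $|\cdot|^2$ on $V$ by at least $2e^{-1/2}>1.2$. All weights stay at most $1$, so this determinant can grow by a factor at most $N^M$. There are therefore $O(M\log(2N))$ steps.

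(2) Apply (2) to $V$. The standard Gaussian vector for John's norm is $\sum\sqrt{c_j}\,\zeta_ju_j$, whose expected norm is at most $\tau\sqrt M$. Maurey's theorem [11] states that an operator from a subspace of $X$ into a Hilbert space extends to $X$ with norm increased by a factor at most $\tau$. Extend the identity of $V$ in this way, and divide John's norm by $\tau$.

(3) Choose a basis of unit vectors $v_j$ whose coordinate functionals have extensions $v_j^*\in X^*$ of norm at most $3$. An Auerbach basis will do. Put
$$Px=\sum_jv_j^*(x)v_j,\qquad\Big|\sum_jc_jv_j\Big|=\frac{\|c\|_2}{3\sqrt M}.$$
The required bounds follow from the triangle inequality.

To compute such a basis in $\ell_p^N$, start from a Euclidean orthonormal basis and normalize it in $\ell_p$. Regress $v_j$ on the other vectors, to a relative accuracy of $3/2$. This gives either a suitable $v_j^*$ or a residual of norm at most $1/2$. In the second case, replace $v_j$ by the normalized residual and start again. Each replacement at least doubles the Euclidean volume, so there are $O(M\log(2N))$ replacements. ∎

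**Proposition 11 (pruning).** *In the situation of Lemma 10, let $n\ge1$, $0<\eta\le1$ and $D\ge\rho\sqrt{52M/n}$. Then $O(n\log(2/\eta))$ expected oracle calls produce $V'\subset V$ with $\dim V'\le2n$ and*
$$\gamma E(V')\le(1+D)E(V)+D(6d_n+\eta).\tag{13}$$

*Proof.* Put $k=n+\lfloor n/2\rfloor$, so that $(k+1)/(k+1-n)\le3$. Maintain a list of at most $k$ linearly independent vectors of $P(F)$, initially empty, with span $W$.

In each round, let $U$ be spanned by $\lceil n/2\rceil$ independent copies of $G$, and call the oracle on $U+W$. Redraw $U$ until the answer $(f,\lambda)$ satisfies
$$|\lambda(v)|\le D|v|\qquad(v\in V).$$
This condition says that $\mathbb E\lambda(G)^2\le D^2$. By (7), it takes at most two calls on average.

Let $h$ be the Euclidean distance from $Pf$ to $W$. Apply the first of these rules that fits:

- If $h\le\eta$, stop.
- If the list has fewer than $k$ vectors, append $Pf$.
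- If exchanging a listed vector for $Pf$ at least doubles the volume of the list, make that exchange.
- Otherwise, stop.

The volume is at least $\eta^k$ when the list first fills, and it never exceeds $1$. There are thus at most $1+k+k\log_2(1/\eta)$ rounds. Output the last space $V'=U+W$, whose dimension is at most $2n$.

Let $v\in V$ be a best approximation to the last snapshot $f$. Since $f=(f-v)+P(v-f)+Pf$ and $\lambda$ vanishes on $W$,
$$\lambda(f)\le(1+D)\operatorname{dist}(f,V)+Dh.\tag{14}$$

It remains to show that $h\le6d_n$ if the last rule stopped the process. We use the maximal volume argument of [12]; see [16] for its history.

Let $\Gamma$ be the Gram matrix of the $k$ listed vectors and $Pf$. Let $h_i$ be the distance of the $i$th of these vectors from the span of the others. Exchanging that vector for $Pf$ multiplies the volume by $h/h_i$, so $h_i>h/2$. Therefore
$$\operatorname{tr}\Gamma^{-1}=\sum_ih_i^{-2}\le4(k+1)/h^2.$$
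The Euclidean $n$-width of $P(F)$ is at most $d_n$. By the Eckart–Young theorem, the $k+1-n$ smallest eigenvalues of $\Gamma$ have sum at most $(k+1)d_n^2$. Cauchy–Schwarz now gives
$$(k+1-n)^2\le(k+1)d_n^2\operatorname{tr}\Gamma^{-1}\le4(k+1)^2d_n^2/h^2.$$
Thus $h\le6d_n$, and (14) implies (13). ∎

## 6. Proofs of Theorems 1 and 2

Let $m(a)$ and $T(a)$ be the size and length of the relevant strategy. Let $\rho(M)\ge1$ be the relevant bound in Lemma 10.

Put $a_0=\gamma^2/(16n)$. By (5), enrichment with $a_0$ gives $E(V')\le\frac12E(V)+d_n/\gamma$. After $\nu$ such enrichments, the error is at most
$$2^{-\nu}E(V)+2d_n/\gamma.\tag{15}$$
Set
$$M=2n+\nu\,m(a_0),\qquad D=\rho(M)\sqrt{52M/n},\qquad\eta=\frac{\gamma\varepsilon}{4D},$$
where $\nu$ is the least positive integer with $2^\nu\ge4D/\gamma$. Such a $\nu$ exists because $D$ grows only polynomially in $\nu$.

**The space $V$.** A *cycle* consists of $\nu$ enrichments followed by pruning, which is omitted if the dimension is already at most $2n$. By (13) and (15), a cycle turns a space $V$ of dimension at most $2n$ into another such space $V'$ with
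$$E(V')\le\frac{2D}\gamma\Big(2^{-\nu}E(V)+\frac{2d_n}\gamma\Big)+\frac D\gamma(6d_n+\eta)\le\frac12E(V)+\frac{10D}{\gamma^2}d_n+\frac\varepsilon4.$$
Start from $\{0\}$, whose error is at most $1$, and run $\lceil\log_2(2/\varepsilon)\rceil$ cycles. The result satisfies
$$\dim V\le2n,\qquad E(V)\le20D\gamma^{-2}d_n+\varepsilon.\tag{16}$$

**The space $V^+$.** Enrich $V$ another $\nu+3$ times with $a_0$. By (15) and (16), the error is now at most $3d_n/\gamma+\varepsilon$. Enrich once more, with $a_1=\gamma^2\delta^2/(36n)$. By (5),
$$E(V^+)\le(1+\delta)\gamma^{-1}d_n+\varepsilon,\qquad\dim V^+\le2n+(\nu+3)m(a_0)+m(a_1).\tag{17}$$

The expected number of snapshots is at most
$$C\log(2/\varepsilon)\big(\nu T(a_0)+n\log(2/\eta)\big)+2T(a_1).\tag{18}$$
The algorithm never needs to know $d_n$.

**The constants.**

- In Theorem 1, $m(a)\le C\tau^2/a$ and $\rho=\sqrt2\,\tau$. Hence $D\le C\tau^2\gamma^{-1}\sqrt\nu$ and $\nu\le CL$.
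- In a uniformly convex space of type 2, $m(a)\le C(X)/a$ and $\rho$ is constant. Hence $D$ and $\nu$ are bounded in terms of $X$ and $\gamma$.
- In a general uniformly convex space, $m(a)$ is polynomial in $1/a$ and $\rho=3M$. Hence $\nu\le C(X)\log(2n/\gamma)$.

Substituting these bounds into (16)–(18) gives the stated errors, dimensions and snapshot counts. The running times follow from Propositions 8 and 9 and Lemma 10, since the remaining work is linear algebra.

**Nested spaces.** Let $W_0=\{0\}$, and obtain $W_j$ by enriching $W_{j-1}$ with $a=2^{-j}$. Then $\dim W_j\le C_12^j$, where $C_1$ depends only on $p$, or on $X$ in the type 2 case. The expected cost is at most $2\sum_{i\le j}T(2^{-i})$ snapshots.

Suppose that $d_n\le c_0(n+1)^{-\alpha}$ for all $n\ge0$. Put $\beta=\gamma^24^{-\alpha-2}$ and apply (5) with $n=\lfloor\beta2^j\rfloor$. This gives
$$2^{j\alpha}E(W_j)\le\gamma^{-1}\beta^{-\alpha}c_0+\tfrac12\,2^{(j-1)\alpha}E(W_{j-1}).$$
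Since $E(W_0)=d_0\le c_0$, induction yields $2^{j\alpha}E(W_j)\le2\gamma^{-1}\beta^{-\alpha}c_0$.

Let $V_k=W_j$ for the largest $j\ge0$ with $C_12^j\le k$, and let $V_k=\{0\}$ if there is no such $j$. This proves (c) and completes both proofs. ∎

## 7. Proof of Theorem 3

Run the algorithm on $F_0=\{e_1,\dots,e_N\}$ with a fixed deterministic exact oracle. For each nonempty $F\subset F_0$, fix an exact oracle that gives the same answer whenever the snapshot in that answer lies in $F$. This is legitimate, because an element of $F$ that is farthest in $F_0$ is also farthest in $F$.

There are finitely many such sets $F$. For almost every random seed, the algorithm is therefore correct on all of them. Fix such a seed. Suppose that on $F_0$ the algorithm makes $T$ calls and outputs $V$.

Some $e_i$ has distance at least $1/3$ from $V$. Otherwise the approximants would be centers of $N$ disjoint balls of radius $1/6$ inside the ball of radius $3/2$ in $V$, forcing $N\le9^m$.

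Let $F=\{e_j:j\in I\}$ consist of this $e_i$ and all returned snapshots, so that $|I|\le T+1$. The run on $F$ is identical to the run on $F_0$. Hence $1/3\le Kd_n(F)+1/6$.

Apply (7) to $n$ copies of $G=\sum_{j\in I}\zeta_je_j$. Since $\lambda(e_j)^2\le\mathbb E\lambda(G)^2$ for $j\in I$, duality gives
$$\frac1{36K^2}\le d_n(F)^2\le\frac{26}n(\mathbb E\|G\|_p)^2.$$
Finally, $(\mathbb E\|G\|_p)^2\le p|I|^{2/p}$ for $p<\infty$, and $(\mathbb E\|G\|_\infty)^2\le2\log(2|I|)$. The theorem follows with $c=1/1872$. ∎

## 8. Proof of Theorem 4

Normalize $\|\mathbf A\|_p=1$, and let $f_j\in\ell_p^N$ be the columns of $\mathbf A$. Put
$$\mathcal E(V)=\big\|(\operatorname{dist}(f_j,V))_j\big\|_p.$$
Then $\mathrm{opt}_n=\mathcal E(Y)$ for some $Y$ with $\dim Y\le n$. Put $\gamma=1/(1+\delta)\ge1/2$. For any $V$, regression provides functionals $\lambda_j\in B^*\cap V^\perp$ with $\lambda_j(f_j)\ge\gamma\operatorname{dist}(f_j,V)$ for all $j$.

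We establish (5) and (13) with $\mathcal E$ and $\mathrm{opt}_n$ in place of $E$ and $d_n$.

**Enrichment.** Compute numbers $b_j$ between $\operatorname{dist}(f_j,V)$ and twice that distance. If $b=0$, keep $V$. Otherwise run an $(a/16)$-strategy.

In round $t$, redraw $U$ until all the functionals $\lambda_{tj}$ obtained for $V_t=V+U$ pass the test. Choose $\mu_t\ge0$ with $\|\mu_t\|_q=1$ such that
$$\omega_t:=\big\|(\lambda_{tj}(f_j))_j\big\|_p=\sum_j\mu_{tj}\lambda_{tj}(f_j).$$
Then $\omega_t\ge\gamma\mathcal E(V_t)$. Hand the strategy $\lambda_t=\lambda_{tj}$ with probability $\pi_{tj}=\mu_{tj}b_j/\|b\|_p$, and $\lambda_t=0$ with the remaining probability. Hölder's inequality shows that $\sum_j\pi_{tj}\le1$.

By (3), with $Z=(Y+V)/V$,
$$\omega_t\le\mathrm{opt}_n+4\,\mathcal E(V)\sum_j\pi_{tj}\|\lambda_{tj}\|_Z.$$
The last sum is the conditional expectation of $\|\lambda_t\|_Z$, given everything before the choice of $\lambda_t$. By (4), its average over $t$ has expectation at most $\sqrt{an}/4$. Markov's inequality gives, with probability at least $1/2$,
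$$\min_t\omega_t\le\mathrm{opt}_n+2\sqrt{an}\,\mathcal E(V).$$
Repeat the procedure independently, and keep the space with the least $\omega_t$. This gives (5), with a failure probability exponentially small in the number of repetitions.

**Pruning.** We may assume that $\dim V>2n$. Take $P$ and $|\cdot|$ from Lemma 10. As in [8], minimize the convex function
$$\big\|(|\Omega Pf_j|)_j\big\|_p$$
over self-adjoint operators $\Omega$ on $V$ with $0\preceq\Omega\preceq\mathrm{Id}$ and $\operatorname{tr}(\mathrm{Id}-\Omega)\le n$. The orthogonal projection onto $(PY)^\perp$ is feasible and has value at most $\mathrm{opt}_n$. Solve the problem to additive accuracy $\eta/3$, which takes polynomial time.

Let $W$ be spanned by eigenvectors for the $k=n+\lfloor n/2\rfloor$ smallest eigenvalues of $\Omega$. All other eigenvalues are at least $1-n/(k+1)\ge1/3$. The Euclidean distances $h_j$ from $Pf_j$ to $W$ therefore satisfy
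$$\|(h_j)_j\|_p\le3\,\mathrm{opt}_n+\eta.$$
Draw $U$ as in Proposition 11 until all the functionals obtained for $U+W$ satisfy $|\lambda_j(v)|\le D|v|$ on $V$. Apply (14) to each column and take the $\ell_p$ norm. This gives (13).

**Conclusion.** The argument of Section 6 now applies unchanged. Choose the number of repetitions so that the total failure probability is at most $1/3$. Form $\mathbf B$ from $(1+\delta)$-approximate best approximations of the columns in the final space. For $V^+$ the resulting factor is $(1+\delta)^3$, so it suffices to run the algorithm with $\delta/7$ and $\varepsilon/2$ in place of $\delta$ and $\varepsilon$. ∎

## 9. Limitations and open questions

For $1<p<2$, our dimension is polynomial in $n$. We do not know whether it can be made linear, and we do not treat $p=1$. For $p=\infty$, we do not know whether a polynomial-time algorithm can avoid the logarithms of $N$. All running times refer to the real-number model; we have not analyzed rounding errors.
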